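\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Zar}{\mathrm{Zar}}
\numberwithin{equation}{section}

\title[Rational equivalence orbits on abelian varieties]
{On the dimension of rational equivalence orbits of zero-cycles
on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

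\begin{document}

\begin{abstract}
Voisin proved that an effective zero-cycle of degree $k$ on an abelian
variety moves in at most $k-1$ dimensions within its rational equivalence
class. On abelian surfaces this value is reached for every $k$. We show
that on a very general abelian threefold the maximum is $k-2$ for every
$k\ge 2$, and that in dimension $g$ a positive-dimensional orbit has
dimension at most $k-1-(g-1)(g-2)/4$. We also prove a Riemann--Roch formula
on the Jacobian of a very general curve of genus $g$. For $k\ge g$, the
orbit of $k$ times a point has dimension $k-g+1$, and the orbit of a cycle
supported on two or more very general points of the curve has dimension
$k-g$.
\end{abstract}

\maketitle

\section{Introduction}

On a curve, the dimension of a complete linear system of large degree is
given by the Riemann--Roch theorem. This article is concerned with the
corresponding problem for zero-cycles on an abelian variety $A$, where
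linear systems are replaced by the following sets.

\begin{Def}[\cite{VoisinGon,Martin}]
Let $z$ be an effective zero-cycle of degree $k$ on $A$. Its \emph{orbit} is
$$|z|:=\bigl\{(a_1,\dots,a_k)\in A^k \ \big|\
\{a_1\}+\dots+\{a_k\}=z \text{ in } \CH_0(A)\bigr\}.$$
A \emph{suborbit} is a subvariety of $A^k$ contained in an orbit. An orbit
is a countable union of closed suborbits, and $\dim|z|$ is the largest of
their dimensions.
\end{Def}

Voisin~\cite{VoisinGon} proved that $\dim|z|\le k-1$ for every $A$ and
every $z$. Equality holds on elliptic curves. By a construction of
Lin~\cite{Lin}, it is also reached for every $k$ on abelian surfaces, where
it corresponds to Lagrangian constant cycle subvarieties of generalized
Kummer varieties.

For a very general $A$ of dimension $g\ge3$, better bounds are known when
$k$ is small compared with $g$. Orbits are countable for $k=2$ by
Pirola~\cite{Pirola}, for $k=3$ and $g\ge4$ by Alzati and
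Pirola~\cite{AP}, and for $k\ge3$ and $g\ge 2k-2$ by Martin~\cite{Martin},
who improved an exponential bound of~\cite{VoisinGon}. Martin also showed
that $|k\{0\}|$ is countable for $k\le g-1$, and that the value $k-1$ is
not reached for $2\le k\le g+1$. Colombo, Martin, Naranjo and
Pirola~\cite{CMNP} proved that a suborbit of dimension $d$, with
$0<d\le g$, can exist only if $k\ge d+(g+1)/2$. None of these results
improves on $k-1$ once $k\ge(3g+1)/2$, and the following was left open.

\begin{que}\label{que}
Let $A$ be very general of dimension $g\ge3$. Is Voisin's bound reached on
$A$ when $k$ is large? If it is not, how large can the orbits be?
\end{que}

We answer the first part for all $g$ and the second for $g=3$.

\begin{thm}\label{thm-vg}
Let $A$ be a very general abelian variety of dimension $g\ge3$, with any
fixed polarization type. Every orbit of degree $k$ and of positive
dimension satisfies
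$$\dim|z|\le k-1-\frac{(g-1)(g-2)}{4}.$$
If $g=3$, then for every $k\ge2$ the maximal dimension of an orbit of
degree $k$ is $k-2$, and it is reached by $|k\{0\}|$.
\end{thm}

For Jacobians we obtain exact formulas in every dimension. Embed a curve
$C$ in its Jacobian $J$ by an Abel--Jacobi map. The orbit in $J$ of an
effective divisor on $C$ contains its linear system, but it also takes into
account all the other curves in $J$. The next theorem says that for very
general support the dimension is nevertheless that of the linear system,
unless the support is a single point.

\begin{thm}\label{thm-RR}
Let $(C,p_1,\dots,p_s)$ be a very general pointed curve of genus $g\ge2$,
and let $n_1,\dots,n_s$ be positive integers with sum $k$. Then in $J$,
$$\dim\bigl|\,n_1\{p_1\}+\dots+n_s\{p_s\}\,\bigr|=
\begin{cases}
\max(0,\,k-g+1) & \text{if } s=1,\\
\max(0,\,k-g) & \text{if } s\ge2.
\end{cases}$$
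In particular $\dim|k\{0\}|=\max(0,k-g+1)$.
\end{thm}

The bound in Theorem~\ref{thm-vg} and the upper bound for $s=1$ are
instances of one inequality between the dimension of an orbit and the
number of moduli of $A$. We call $A$ \emph{Hodge generic} if its
Mumford--Tate group is $\mathrm{GSp}_{2g}$. We write $t(A)$ for the least
transcendence degree over $\bQ$ of a field of definition of $A$.

\begin{thm}\label{thm-mod}
Let $A$ be a Hodge generic abelian variety of dimension $g\ge2$ and put
$e:=t(A)-(2g-1)$. Let $|z|$ be an orbit of degree $k$ and of positive
dimension. Then
\begin{enumerate}[i)]
\item $\dim|z|\le k-1-e/2$;
\item if $z=k\{0\}$, then $\dim|z|\le k-1-e$.
\end{enumerate}
\end{thm}

For $z=2\{0\}$ this says that $t(A)\le 2g-1$, a bound due to Colombo,
Naranjo and Pirola~\cite{CNP}.

Let us describe the argument. The method
of~\cite{Pirola,AP,VoisinGon,Martin} is to specialize $A$ to a non-simple
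abelian variety and to project the orbit to a factor. In~\cite{Martin} the
last factor is a surface, and the conclusion comes from Mumford's theorem
on two-forms~\cite{Mumford}. We keep this symplectic count, but we do not
specialize. Instead we deform $A$ while fixing the periods of two
holomorphic one-forms, which imposes $2g-1$ conditions. Integrating these
two forms up to the $k$ points of a cycle gives a local holomorphic map
$\Phi$ to $(\bC^2)^k$, and Mumford's theorem applies to $\Phi$ as if $A$
had a fixed two-dimensional quotient. The main point is that $\Phi$ loses
no dimension (Proposition~\ref{pro-key}). We deduce this from Gao's mixed
Ax--Schanuel theorem~\cite{GaoAS}. The use of Ax--Schanuel theorems to
bound the rank of a transcendental map from below is known from the study
of the Betti map~\cite{ACZ,GaoAS}.

Section~\ref{sec-constr} contains the lower bounds. In
Section~\ref{sec-forms} we put suborbits in families and adapt Mumford's
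theorem, and in Section~\ref{sec-rank} we study the rank of $\Phi$. The
three theorems are proved in Section~\ref{sec-dim}.

\subsection{Conventions and notations}

Varieties are complex and irreducible, and $g\ge2$ throughout. Chow groups
have rational coefficients. The class of a point $a$ is written $\{a\}$,
and sums without braces refer to the group law. A property holds at a
\emph{very general} point of a variety (resp.\ of a connected complex
manifold) if it holds outside countably many proper closed algebraic
(resp.\ analytic) subsets.

Given a family of zero-cycles in a smooth projective family over a variety
$Y$, the points of $Y$ at which the cycle vanishes in $\CH_0$ form a
countable union of closed subvarieties. If this union is $Y$, the cycle
vanishes on the geometric generic fiber~\cite[Section 3.1]{VoisinBook}.

A very general abelian variety and the Jacobian of a very general curve are
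Hodge generic, with $t=g(g+1)/2$ and $t=3g-3$ respectively. If $A$ is
Hodge generic, then $\mathrm{End}(A)=\bZ$. The abelian subvarieties of
$A^k$ are then the $A\otimes M$, where $M\subset\bZ^k$ is a primitive
sublattice.

\section{Constructing suborbits in Jacobians}\label{sec-constr}

For $g=2$, the subvariety below is the Lagrangian constant cycle subvariety
constructed in~\cite[Section 2]{Lin}. The construction works in the same
way in every genus.

\begin{pro}\label{pro-lower}
Let $J$ be the Jacobian of a smooth curve $C$ of genus $g$. For $k\ge g$,
the orbit $|k\{0\}|\subset J^k$ has dimension at least $k-g+1$.
\end{pro}

\begin{proof}
The set
$$\Sigma:=\{(p,q_1,\dots,q_k)\in C^{k+1}\mid q_1+\dots+q_k\sim kp\}$$
is a fiber of a morphism $C^{k+1}\to J$, so all its components have
dimension at least $k+1-g$. If $p$ is a Weierstrass point, then
$h^0(kp)\ge2$. Hence some component $\Sigma_0$ is not contained in the
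small diagonal.

Map $\Sigma_0$ to $J^k$ by
$(p,q_1,\dots,q_k)\mapsto(q_1-p,\dots,q_k-p)$. Pushing the linear
equivalence forward by $q\mapsto q-p$ shows that the image lies in
$|k\{0\}|$. The curve $C\subset J$ is not invariant under any nonzero
translation, so a nonzero point of $J$ can be written as $q-p$ in only
finitely many ways. The map therefore has finite fibers away from the
small diagonal.
\end{proof}

\begin{rem}\label{rem-hyp}
If $C$ is hyperelliptic, then $\dim|k\{0\}|=k-1$ for all $k$, so some
assumption on the moduli is needed in our results. Indeed, embed $C$ by
means of a Weierstrass point. For $x\in C$ we have $\{x\}+\{-x\}=2\{0\}$,
and the translates of this relation give $\{mx\}+m\{-x\}=(m+1)\{0\}$. The
finite map
$$(a_1,\dots,a_m;x)\longmapsto(a_1-x,\dots,a_m-x,mx)$$
thus sends $|m\{0\}|\times C$ into $|(m+1)\{0\}|$. We conclude by induction
and Voisin's bound. Steps of this kind appear
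in~\cite{Lin,VoisinGon,Martin}.
\end{rem}

\section{Two-forms on families of suborbits}\label{sec-forms}

\subsection{Definitions}

Let $\cA$ be a fine moduli space of abelian varieties of dimension $g$ with
a polarization of type $D=\mathrm{diag}(d_1,\dots,d_g)$ and a level
structure. Let $\fA^{[k]}\to\cA$ be the $k$-th fiber power of the universal
family. Both are defined over $\overline{\bQ}$. A point $\tau$ of the
Siegel space $\fH_g$ corresponds to
$A_\tau=\bC^g/(D\bZ^g+\tau\bZ^g)$, and we have the universal covering
$$u:\fH_g\times(\bC^g)^k\longrightarrow\fA^{[k]}.$$
Denote the coordinates of $w\in\bC^g$ by $w^1,\dots,w^g$. We will use the
linear maps
$$\rho:\fH_g\to\bC^{2g-1},\qquad \Phi:(\bC^g)^k\to(\bC^2)^k.$$
Here $\rho(\tau)$ lists the $2g-1$ independent entries in the first two
rows of the symmetric matrix $\tau$, and the components of $\Phi$ are
$\Phi_i(w_1,\dots,w_k)=(w_i^1,w_i^2)$. Thus $\rho(\tau)$ determines the
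periods of $dw^1$ and $dw^2$ on $A_\tau$.

We equip $(\bC^2)^k=\bQ^k\otimes\bC^2$ with the symplectic form
$$\sigma:=\sum_{i=1}^k dw_i^1\wedge dw_i^2 .$$
Let $\Delta\subset(\bC^2)^k$ be the diagonal plane. Its orthogonal
$\Delta^\perp$ consists of the $k$-tuples with sum zero. The following
observation is also used in~\cite[Section 2]{Martin}.

\begin{lem}\label{lem-pos}
For every subspace $W\subset\bQ^k$, the form $\sigma$ is nondegenerate on
$W\otimes\bC^2$.
\end{lem}

\begin{proof}
The form $\sigma$ is the tensor product of the standard scalar product of
$\bQ^k$, which is positive definite on $W$, with the determinant of
$\bC^2$.
\end{proof}

\begin{Def}\label{def-fam}
A \emph{family of suborbits of dimension $d$} consists of a smooth variety
$S$, a morphism $c:S\to\fA^{[k]}$, and a locally closed subvariety
$Y\subset S\times_{\cA}\fA^{[k]}$, with projections $\pi:Y\to S$ and
$a:Y\to\fA^{[k]}$, such that
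\begin{enumerate}[i)]
\item $\pi$ is smooth of relative dimension $d$;
\item $\sum_i\{a_i(y)\}=\sum_i\{c_i(\pi(y))\}$ in $\CH_0$ for all $y\in Y$;
\item the abelian variety over a very general point of $S$ is Hodge generic.
\end{enumerate}
A \emph{chart} of the family is an open ball $\Omega\subset Y$ together
with holomorphic lifts $(\tau,w)$ of $a$ and $(\tau,w')$ of $c\circ\pi$
through $u$. On a chart we write $\rho$, $\Phi$ and $\Phi'$ for
$\rho(\tau)$, $\Phi(w)$ and $\Phi(w')$.
\end{Def}

\subsection{Spreading out}\label{ssec-spread}

Let $A$ be Hodge generic, let $c\in A^k$, and let $Z$ be a closed suborbit
of dimension $d$ in $|\sum\{c_i\}|$. Choose a polarization and a level
structure on $A$. These data, and any finite amount of additional data, are
defined over a finitely generated extension of $\overline{\bQ}$. They
spread out over a $\overline{\bQ}$-variety $S_1$ with this function field.
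After shrinking $S_1$, we obtain $c:S_1\to\fA^{[k]}$ and a subvariety
$\mathcal Z\subset S_1\times_{\cA}\fA^{[k]}$, flat over $S_1$, with
irreducible fibers of dimension $d$.

The very general member of this family is conjugate to $(A,c,Z)$ under an
automorphism of $\bC$. So condition ii) of Definition~\ref{def-fam} holds
at the very general point of $\mathcal Z$, and hence at every point.

Let $B\subset\cA$ be the closure of the image of $S_1$. It has dimension
$t(A)$ and contains the point $A$, so its very general point is Hodge
generic. Suppose that $S_1\to B$ factors through a dominant morphism
$S_1\to B'$; we may for instance take $B'=B$. Choose a smooth locally
closed subvariety $S\subset S_1$ which is \'etale over the smooth locus of
$B'$. A dense open subset $Y$ of $\mathcal Z|_S$ is then a family of
suborbits of dimension $d$ over $S$.

\subsection{Mumford's theorem with two fixed one-forms}

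\begin{lem}\label{lem-mumford}
Consider a family of suborbits. After replacing $Y$ by a dense Zariski open
subset, the following holds. If $N$ is a complex submanifold of a chart and
$\rho$ is constant on $N$, then on $N$ we have
\begin{equation}\label{eqn-mumford}
\sum_{i}d\Phi_i=\sum_i d\Phi'_i
\qquad\text{and}\qquad
\Phi^*\sigma=\Phi'^*\sigma .
\end{equation}
\end{lem}

\begin{proof}
We regard the $a_i$ and $c_i$ as sections of the abelian scheme $\fA_Y$
over $Y$. The section $\sum a_i-\sum c_i$ is torsion at every point, so it
is a torsion section. Therefore
$\sum w_i-\sum w'_i=D\lambda+\tau\mu$ with constant vectors
$\lambda,\mu\in\bQ^g$. The first two coordinates of this vector are
constant on $N$, which gives the first identity.

For the second we use a trace argument, as in~\cite{Mumford}. The relation
$\sum\{a_i\}=\sum\{c_i\}$ holds over the algebraic closure of $\bC(Y)$. So
there exist a dominant \'etale morphism $Y'\to Y$, a smooth projective
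family of possibly disconnected curves $\Gamma\to Y'$, and morphisms over
$Y'$
$$h:\Gamma\to\fA_{Y'},\qquad f:\Gamma\to Y'\times\bP^1,$$
with the following properties. The morphism $f$ is finite and flat. Its
divisor is $\sum_j e_js_j$, where the $s_j$ are disjoint sections. For some
$m\ge1$ we have the equality of formal sums of sections
\begin{equation}\label{eqn-div}
\sum_j e_j\{h\circ s_j\}=m\sum_i\bigl(\{a_i\}-\{c_i\}\bigr).
\end{equation}
Replace $Y$ by the image of $Y'$. The statement is local on $N$, so we may
lift $N$ to $Y'$ and restrict everything to $N$.

The manifold $\fA_N$ is a quotient of $N\times\bC^g$. Since $\rho$ is
constant, the deck transformations change $w^1$ and $w^2$ by constants. So
$\eta:=dw^1\wedge dw^2$ is a holomorphic two-form on the total space
$\fA_N$. The trace of $h^*\eta$ under $f$ is a holomorphic two-form on
$N\times\bP^1$. Such a form is pulled back from $N$, so its restrictions to
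$N\times\{0\}$ and $N\times\{\infty\}$ agree.

Near a point of $s_j$ we can write $f=x^{e_j}$ for a fiber coordinate $x$.
Summing over the $|e_j|$ branches shows that $s_j$ contributes
$|e_j|\,s_j^*h^*\eta$ to the corresponding restriction. Hence
$\sum_j e_j(h\circ s_j)^*\eta=0$. By~\eqref{eqn-div}, this means that
$\sum a_i^*\eta=\sum c_i^*\eta$, which is the second identity.
\end{proof}

\section{The rank of $\Phi$}\label{sec-rank}

From now on, families of suborbits are shrunk so that
Lemma~\ref{lem-mumford} applies. For a point $y$ of a chart, we consider
the following subspaces of the tangent space of $Y$ at $y$:
$$T_y:=\ker d\pi\ \subset\ V_y:=\ker d\tau\ \subset\ N_y:=\ker d\rho .$$
They satisfy
\begin{equation}\label{eqn-dimN}
\dim T_y=d,\qquad \dim N_y\ge \dim S+d-(2g-1).
\end{equation}
This section is devoted to the following statement.

\begin{pro}\label{pro-key}
Consider a family of suborbits of dimension $d>0$, and let $y$ be a very
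general point of a chart. Then:
\begin{enumerate}[i)]
\item the identities~\eqref{eqn-mumford} hold on $N_y$, and $d\Phi(T_y)$ is
orthogonal to $d\Phi(N_y)+\Delta$;
\item $d\Phi$ is injective on $T_y$;
\item if $v\in N_y$ and $d\Phi(v)\in\Delta$, then $v\in V_y$.
\end{enumerate}
\end{pro}

\subsection{The Ax--Schanuel theorem}

The fiber power $\fA^{[r]}$ is a connected mixed Shimura variety of Kuga
type. Gao's theorem for such varieties extends theorems of Ax~\cite{Ax} and
of Mok, Pila and Tsimerman~\cite{MPT}. We only need its weak form.

\begin{thm}[{\cite[Theorems 1.1 and 3.5]{GaoAS}}]\label{thm-AS}
Let $F\subset\fH_g\times(\bC^g)^r$ be a connected, locally closed complex
submanifold. Let $F^{\Zar}$ be its Zariski closure in
$\bC^{g(g+1)/2}\times(\bC^g)^r$, and let $P$ be the smallest weakly special
subvariety of $\fA^{[r]}$ containing $u(F)$. Then
$$\dim F^{\Zar}+\dim u(F)^{\Zar}\ \ge\ \dim F+\dim P .$$
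\end{thm}

Weakly special subvarieties are called bi-algebraic in~\cite{GaoAS}. They
are described in~\cite[Proposition 1.1]{GaoAPZ}, which applies here because
$\fA^{[r]}$ is pulled back from a universal family of relative dimension
$rg$ by the diagonal morphism. They are the subvarieties $P$ which lie over
a weakly special subvariety $P_0\subset\cA$ and which, after a finite cover
of $P_0$, are translates of an abelian subscheme by a torsion section and
by a constant section of the fixed part. We record two consequences.
\begin{enumerate}
\item[(W1)] The weakly special subvarieties contained in a fiber of
$\fA^{[r]}\to\cA$ are the translates of abelian subvarieties.
\item[(W2)] Suppose that $P$ is not contained in a fiber. Suppose also that
$P$ contains a point $(a_1,\dots,a_r)\in A^r$, where $A$ is Hodge generic
and the $a_i$ are linearly independent over $\bZ$. Then $P=\fA^{[r]}$.
\end{enumerate}
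To see (W2), note that the adjoint group of $\mathrm{GSp}_{2g}$ is simple.
So the only weakly special subvariety of positive dimension through a Hodge
generic point of $\cA$ is $\cA$ itself, and $P_0=\cA$. The universal family
has no fixed part, and its geometric generic fiber has endomorphism ring
$\bZ$. If $P$ were not all of $\fA^{[r]}$, a nontrivial relation
$\sum m_ia_i=0$ with $m_i\in\bZ$ would therefore hold on $P$.

\subsection{The case of a fixed abelian variety}

\begin{lem}\label{lem-vert}
Let $A=A_\tau$ be Hodge generic. Let $X\subset A^k$ be a smooth locally
closed subvariety, with preimage $\widetilde X\subset(\bC^g)^k$. If
$\Phi^*\sigma$ vanishes on $\widetilde X$, then the fibers of
$\Phi|_{\widetilde X}$ are discrete.
\end{lem}

\begin{proof}
Suppose that $F$ is an irreducible component of positive dimension of a
fiber. Let $X'$ be the Zariski closure of $u(F)$ in $X$. The smallest
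translate of an abelian subvariety containing $X'$ is a translate of some
$A\otimes M$, where $M$ has rank $m\ge1$. Choose a smooth point $x$ of $F$
which lies on no other component of the fiber and maps to a smooth point
of $X'$. Let $\widetilde X'$ be the germ at $x$ of the preimage of $X'$.
It lies in a translate of $M\otimes\bC^g$.

As $\Phi$ is constant on $F$, we have $\dim F^{\Zar}\le(g-2)m$. We apply
Theorem~\ref{thm-AS} to a neighborhood of $x$ in $F$. By (W1) we have
$\dim P=gm$, so
$$\dim F\le\dim X'-2m .$$
Now $\Phi$ maps $\widetilde X'$ to a translate of $M\otimes\bC^2$, which
has dimension $2m$, and its fiber through $x$ is the germ of $F$. By upper
semicontinuity of the fiber dimension, this map is a submersion at a
general point. Lemma~\ref{lem-pos} then shows that $\Phi^*\sigma$ is
nonzero on $\widetilde X'$, contrary to the assumption.
\end{proof}

\subsection{The case of a varying abelian variety}

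The next lemma does not involve rational equivalence.

\begin{lem}\label{lem-hor}
Let $Y$ be a smooth variety and $a:Y\to\fA^{[k]}$ a morphism whose very
general fiber in the induced family of abelian varieties is Hodge generic.
Let $(\tau,w)$ be a lift of $a$ over a ball $\Omega\subset Y$, and define
$\rho$, $\Phi$, $V_y$ and $N_y$ as above. For very general $y\in\Omega$,
at least one of the following holds:
\begin{enumerate}[a)]
\item $N_y\cap\ker d\Phi\subset V_y$;
\item $d\Phi(N_y)=W\otimes\bC^2$ for some subspace $W\subset\bQ^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R\subset\bZ^k$ be the group of all $(m_i)$ such that $\sum m_ia_i$
vanishes identically on $Y$. Let $W\subset\bQ^k$ be the orthogonal of $R$
and put $r:=\dim W$. For $(m_i)\in R$ we have
$\sum m_iw_i=D\lambda+\tau\mu$ with constant $\lambda,\mu\in\bZ^g$. Hence
\begin{equation}\label{eqn-inW}
d\Phi(N_y)\subset W\otimes\bC^2 .
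\end{equation}
If $r=0$, then b) holds, so assume $r\ge1$. Renumber the coordinates so
that $W$ projects isomorphically onto the first $r$ of them. Then no
nonzero element of $R$ is supported on the first $r$ indices. Put
$\Psi:=(\Phi_1,\dots,\Phi_r)$, and let $Y'\subset\fA^{[r]}$ be the closure
of the image of $(a_1,\dots,a_r)$.

A very general point $y\in\Omega$ has the following properties:
\begin{itemize}
\item its image is a smooth point of $Y'$, and $Y\to Y'$ is a submersion
at $y$;
\item $(\rho,\Psi)$ has constant rank near $y$;
\item $A_{\tau(y)}$ is Hodge generic;
\item $a_1(y),\dots,a_r(y)$ are linearly independent over $\bZ$.
\end{itemize}
Let $\widetilde Y'$ be the germ of $u^{-1}(Y')$ at
$(\tau,w_1,\dots,w_r)(y)$. Let $F\subset\widetilde Y'$ be the fiber of
$(\rho,\Psi)$ through this point. It is a submanifold, and its tangent
space is the image of $N_y\cap\ker d\Psi$.

Suppose that a) fails. Then $\tau$ is not constant on $F$. By (W2), the
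smallest weakly special subvariety containing $u(F)$ is $\fA^{[r]}$. On the
other hand, $F$ lies in an affine subspace of codimension $(2g-1)+2r$, and
$u(F)\subset Y'$. Theorem~\ref{thm-AS} gives
$$\dim F\le\dim Y'-(2g-1)-2r .$$
So $(\rho,\Psi)$ is a submersion at $y$, and $d\Psi(N_y)=(\bC^2)^r$. It
follows that~\eqref{eqn-inW} is an equality.
\end{proof}

\subsection{Proof of Proposition~\ref{pro-key}}

\begin{proof}
i) Near a very general point, $\rho$ has constant rank. Its level set
through $y$ is then a submanifold with tangent space $N_y$, to which
Lemma~\ref{lem-mumford} applies. Moreover $d\Phi'$ vanishes on $T_y$. So
the first identity in~\eqref{eqn-mumford} gives
$d\Phi(T_y)\subset\Delta^\perp$, and the second shows that $d\Phi(T_y)$ is
orthogonal to $d\Phi(N_y)$.

ii) Let $X$ be the component through $y$ of the fiber of $\pi$. It is a
smooth locally closed subvariety of $A_{\tau(y)}^k$, and $A_{\tau(y)}$ is
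Hodge generic. By Lemma~\ref{lem-mumford}, $\Phi^*\sigma$ vanishes on
$\widetilde X$. Lemma~\ref{lem-vert} shows that $y$ is isolated in its
fiber of $(\pi,\Phi)$. Since $(\pi,\Phi)$ has constant rank near $y$, it is
an immersion at $y$.

iii) We apply Lemma~\ref{lem-hor} to the morphism with components
$ka_i-\sum_ja_j$, lifted by $kw_i-\sum_jw_j$. The corresponding map
$\overline\Phi$ is the composition of $\Phi$ with $k$ times the projection
onto $\Delta^\perp$ along $\Delta$. Alternative a) is thus exactly the
assertion to be proved, and it remains to exclude b).

As $d>0$, we can choose a nonzero vector $v\in T_y$. By i) and ii),
$$d\overline\Phi(v)=k\,d\Phi(v)\ne0 .$$
By i) again, this vector is orthogonal to $d\Phi(N_y)+\Delta$, which
contains $d\overline\Phi(N_y)$. So $\sigma$ is degenerate on
$d\overline\Phi(N_y)$. By Lemma~\ref{lem-pos}, this space is not of the
form $W\otimes\bC^2$.
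\end{proof}

\section{The dimension of the orbits}\label{sec-dim}

\subsection{Proofs of Theorems~\ref{thm-mod} and~\ref{thm-vg}}

\begin{proof}[Proof of Theorem~\ref{thm-mod}]
Let $d:=\dim|z|>0$ and write $z=\sum\{c_i\}$, with all $c_i=0$ in case ii).
Subsection~\ref{ssec-spread}, with $B'=B$, provides a family of suborbits
of dimension $d$ such that $S\to\cA$ is an immersion and $\dim S=t(A)$. In
case ii), $c$ is the zero section.

Let $y$ be a very general point of a chart. We have $V_y=T_y$, so
Proposition~\ref{pro-key} ii) and iii) show that $d\Phi$ embeds $N_y$ in
$(\bC^2)^k/\Delta$. By~\eqref{eqn-dimN}, the space $E:=d\Phi(N_y)$
therefore satisfies
$$\dim E\ge d+e,\qquad \dim(E+\Delta)\ge d+e+2 .$$
The space $d\Phi(T_y)$ has dimension $d$ and is orthogonal to $E+\Delta$.
Hence $d+(d+e+2)\le2k$, which is i).

In case ii), $d\Phi'$ vanishes on $N_y$. By~\eqref{eqn-mumford}, $E$ is
then an isotropic subspace of $\Delta^\perp$, which is symplectic of
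dimension $2k-2$. Hence $d+e\le k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vg}]
Here $t(A)=g(g+1)/2$, so $e=(g-1)(g-2)/2$, and the inequality is
Theorem~\ref{thm-mod} i). Let $g=3$ and $k\ge2$. Since dimensions are
integers, every orbit of degree $k$ has dimension at most $k-2$.
Conversely, $A$ is isogenous to a simple principally polarized threefold,
so there is an isogeny $J\to A$ from the Jacobian of a smooth curve of
genus $3$. It induces a finite map from $|k\{0_J\}|$ to $|k\{0_A\}|$.
Proposition~\ref{pro-lower} gives $\dim|k\{0_A\}|\ge k-2$ for $k\ge3$, and
for $k=2$ this inequality is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-RR}}

\begin{proof}
Translations preserve the dimension of orbits. So the statement does not
depend on the Abel--Jacobi map, and for $s=1$ it concerns $|k\{0\}|$. In
that case it follows from Proposition~\ref{pro-lower} and
Theorem~\ref{thm-mod} ii), since $e=g-2$.

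Let $s\ge2$, put $z:=\sum n_j\{p_j\}$ and $d:=\dim|z|$. The linear system
$|\sum n_jp_j|$ on $C$ shows that $d\ge k-g$. We assume $d>0$ and prove
that $d\le k-g$.

Embed $C$ in $J$ by means of a Weierstrass point. We apply
Subsection~\ref{ssec-spread}, with the pointed curve and the Weierstrass
point as additional data, and with $B'$ the moduli space $\cM_{g,s}$ with
level structure. As $(C,p_1,\dots,p_s)$ is very general, $S_1$ dominates
$B'$. We obtain a family of suborbits of dimension $d$ with $S$ \'etale
over $B'$, in which $c$ lists each point $p_j$ exactly $n_j$ times.

Choose a chart in which the repeated sections have the same lift. Let
$\Theta_j:\Omega\to\bC^2$ be the first two coordinates of the lift of
$p_j$, and let $y\in\Omega$ be very general. By~\eqref{eqn-dimN},
\begin{equation}\label{eqn-dimNJ}
\dim N_y\ge(3g-3+s)+d-(2g-1)=g-2+s+d .
\end{equation}
Equip $H:=(\bC^2)^k\oplus(\bC^2)^s$ with the symplectic form
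$$\widehat\sigma:=\sigma-\sum_{j=1}^s n_j\,d\xi_j^1\wedge d\xi_j^2 ,$$
where $(\xi_j^1,\xi_j^2)$ are the coordinates on the second summand. Let
$\widehat\Delta\subset H$ be the diagonal plane. It is isotropic because
$\sum n_j=k$. Let $\widehat E\subset H$ be the image of $N_y$ under
$(d\Phi,d\Theta)$. The second identity in~\eqref{eqn-mumford} says that
$\widehat E$ is isotropic, and the first says that it is orthogonal to
$\widehat\Delta$. So $\widehat E+\widehat\Delta$ is isotropic, and
\begin{equation}\label{eqn-iso}
\dim(\widehat E+\widehat\Delta)\le k+s .
\end{equation}

We claim that $N_y\to H/\widehat\Delta$ is injective. Let $v$ be in the
kernel. By Proposition~\ref{pro-key} iii), $d\tau(v)=0$. The Torelli map is
an immersion at a general curve, so $d\pi(v)$ is tangent to the locus in
$S$ on which the curve and its Weierstrass point are fixed and only the
$p_j$ move. Let $v_j$ be the resulting tangent vector to the curve at
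$p_j$, and let $\omega_1,\omega_2$ be the restrictions of $dw^1,dw^2$ to
the curve. Then
$$d\Theta_j(v)=\bigl(\omega_1(v_j),\,\omega_2(v_j)\bigr).$$
The forms $\omega_1$ and $\omega_2$ are linearly independent, and the $p_j$
vary independently on $\Omega$. Since $y$ is very general, $\omega_1$
vanishes at no $p_j$, and $\omega_2/\omega_1$ takes different values at
$p_1$ and $p_2$. So $d\Theta_1(v)$ and $d\Theta_2(v)$ lie on different
lines of $\bC^2$. By the choice of $v$, all the vectors $d\Phi_i(v)$ and
$d\Theta_j(v)$ are equal, so they are all zero. Consequently all the $v_j$
vanish, which means that $v\in T_y$. As $d\Phi(v)=0$,
Proposition~\ref{pro-key} ii) gives $v=0$. This proves the claim.

The claim, together with~\eqref{eqn-dimNJ} and~\eqref{eqn-iso}, yields
$$(g-2+s+d)+2\le k+s ,$$
that is, $d\le k-g$.
\end{proof}

\subsection{Final remarks}

\begin{enumerate}[i)]
\item Let $A_0^{k}\subset A^k$ be the kernel of the sum map. When $g=2$,
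the quotient $A_0^k/\fS_k$ is the singular model of a generalized Kummer
variety. For any $g$, the preimage in $A^k$ of a constant cycle subvariety
of this quotient lies in an orbit. The subvariety in
Proposition~\ref{pro-lower} has constant cycle image in the quotient, since
each of its points is joined to $k\{0\}$ inside a linear system. So for a
very general abelian threefold and $k\ge2$, the largest constant cycle
subvarieties of $A_0^k/\fS_k$ have dimension exactly $k-2$.

\item By Theorem~\ref{thm-mod}, a Hodge generic abelian variety on which
Voisin's bound is reached for some $k\ge2$ has at most $2g-1$ moduli.
Hyperelliptic Jacobians have $2g-1$ moduli, and by Remark~\ref{rem-hyp}
they reach the bound for all $k$.

\item For $g\ge4$ we do not determine the maximum of $\dim|z|$ over all
$z$. On a very general Jacobian, Theorem~\ref{thm-mod} bounds it by
$\max(0,k-\lceil g/2\rceil)$. This value is reached for
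$k=\lceil g/2\rceil+1$ by a pencil on the curve. We do not know whether,
for $k$ large, some orbit has larger dimension than $|k\{0\}|$.
\end{enumerate}

\end{document}
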